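\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]\renewcommand{\qedsymbol}{$\lhd$}}{\end{proof}}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\Nind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\mathchardef\nn="0236\hss$#1\nn$\kern1.4\wd0\hss}\hbox to 0pt{\hss$#1\mid$\hss}\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\newcommand{\ind}{\mathop{\mathpalette\Ind{}}\nolimits}
\newcommand{\nind}{\mathop{\mathpalette\Nind{}}\nolimits}
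\newcommand{\CC}{\mathscr C}
\newcommand{\MM}{\mathfrak M}
\newcommand{\FF}{\mathcal F}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\stp}{stp}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Per}{Per}

\title{Monadically stable classes are equational}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A first-order formula is an \emph{equation} in a class of structures if it does not define arbitrarily long semi-ladders. A class is \emph{equational}, in the sense of Srour, if every formula is a Boolean combination of equations. Equational classes are stable, and the converse is known to fail. We prove that every monadically stable class of structures, in an arbitrary signature, is equational. This appears to be new already for nowhere dense classes of graphs. It follows that a hereditary class of relational structures is equational if and only if it is stable. It also follows that the graphs of a monadically stable class are symmetric differences of boundedly many semi-ladder-free graphs, definable without colors or parameters.

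The proof attaches to every monadically stable theory a chordal graph on a family of imaginaries, in which forking is connectivity. We show that every formula is a Boolean combination of positive primitive formulas whose atoms describe cliques of this graph, and that all such formulas are equations. As a byproduct, we show that monadically stable theories are CM-trivial.
\end{abstract}

\section{Introduction}

Equationality is a strengthening of stability. Srour introduced it in order to identify, in an arbitrary first-order theory, the definable sets that behave like the closed sets of algebraic geometry~\cite{PS84}. The combinatorial condition behind it has since entered algorithmic graph theory, under the name of bounded semi-ladder index~\cite{FPST19}. The main contribution of this paper is that all monadically stable classes of structures are equational. We start with the definitions.

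Let $\CC$ be a class of finite or infinite structures over a common signature. A \emph{semi-ladder} of order $n$ for a formula $\phi(\bar x;\bar y)$ consists of tuples $\bar a_1,\dots,\bar a_n,\bar b_1,\dots,\bar b_n$ in a structure $M$ such that
\[
M\models\phi(\bar a_i;\bar b_j)\ \text{ for all } i<j,\qquad\text{and}\qquad M\not\models\phi(\bar a_i;\bar b_i)\ \text{ for all } i.
\]
It is a \emph{ladder} if moreover $\phi(\bar a_i;\bar b_j)$ fails for all $i>j$. The formula is an \emph{equation} in $\CC$ if its semi-ladders in members of $\CC$ have bounded order. Equivalently, in every model of the theory of $\CC$, finite intersections of instances of $\phi$ satisfy the descending chain condition. The formula is \emph{stable} in $\CC$ if its ladders have bounded order. Thus $x=y$ is an equation, while $x\neq y$ is stable but is not an equation in an infinite structure.

The class $\CC$ is \emph{stable} if all formulas are stable in it. It is \emph{equational} if every formula $\phi(\bar x;\bar y)$ is equivalent in $\CC$ to a Boolean combination of equations $\psi(\bar x;\bar y)$. Finally, $\CC$ is \emph{monadically stable}~\cite{BS85} if every \emph{unary expansion} of $\CC$ is stable. A unary expansion is a class obtained by adding unary predicates to members of $\CC$ in an arbitrary way. A theory has one of these properties if the class of its models does. Monadically stable classes include all nowhere dense classes of graphs~\cite{PZ78,AA14}, hence all classes excluding a minor, and all first-order transductions of those.

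\paragraph{Earlier work.}
Every equational theory is stable. The converse was refuted by Hrushovski and Srour~\cite{HS89}. Further counterexamples are the non-abelian free groups, by a theorem of Sela (see~\cite{MS17}), and the colored pseudospaces of Martin-Pizarro and Ziegler~\cite{MPZ21}. On the positive side, equationality is known for modules and for several theories of fields~\cite{PS84,MPZ20}. It is also known for one-based theories (see~\cite{Jun00}). This covers graphs of bounded degree, but not the infinitely branching tree.

In graph theory, the known results concern positive formulas. Fabia\'nski, Pilipczuk, Siebertz, and Toru\'nczyk~\cite{FPST19} proved that positive Boolean combinations of the formulas $\mathrm{dist}(x,y)\le r$ are equations in every nowhere dense class. They used this to obtain algorithms for domination problems. M\"ahlmann and Siebertz~\cite{MS26} proved that existential positive transductions of nowhere dense classes are semi-ladder-free. They also showed that existential positive formulas define no large co-matchings in semi-ladder-free monadically stable classes of reflexive graphs. These results do not apply to formulas with negation or universal quantifiers, nor to classes whose edge relation is not an equation to begin with. Quantifier elimination for classes of bounded expansion~\cite{DKT13} does handle all formulas, but it adds colors and functions that need not be definable in the graph.

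This leaves two questions. Is every monadically stable class equational? Can stability and equationality differ for a hereditary class, that is, a class closed under substructures? We have not seen them posed in this form. To the best of our knowledge, the answer to the first was unknown even for nowhere dense classes of graphs.

\paragraph{Our results.}
Our main result answers the first question, in a form that does not depend on how the variables are partitioned.

\begin{theorem}\label{thm:main}
Let $\CC$ be a monadically stable class of structures, in an arbitrary signature. Every formula $\phi(\bar x)$ is equivalent in $\CC$ to a Boolean combination of formulas $\psi(\bar x)$, each of which is an equation in $\CC$ for every partition of $\bar x$ into two parts. In particular, $\CC$ is equational.
\end{theorem}

The formulas $\psi$ are in the signature of $\CC$ and have no parameters. The proof uses compactness, and gives no bound on their number.

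Braunfeld and Laskowski~\cite[Theorem~1.1]{BL22} proved that the theory of a hereditary class of relational structures is stable if and only if it is monadically stable. Combining this with Theorem~\ref{thm:main} answers the second question.

\begin{theorem}\label{thm:equiv}
The following conditions are equivalent for a class $\CC$ of structures:
\begin{enumerate}
\item $\CC$ is monadically stable.
\item Every unary expansion of $\CC$ is equational.
\end{enumerate}
If $\CC$ is a hereditary class of relational structures, they are also equivalent to each of the following:
\begin{enumerate}\setcounter{enumi}{2}
\item $\CC$ is equational.
\item $\CC$ is stable.
\end{enumerate}
\end{theorem}

For graphs we obtain a decomposition theorem. Given a symmetric formula $\eta(x,y)$ and a graph $G$, let $\eta(G)$ be the graph on $V(G)$ whose edges are the pairs of distinct vertices satisfying $\eta$. A class of graphs is \emph{semi-ladder-free} if it excludes some half-graph and some co-matching as semi-induced subgraphs.

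\begin{theorem}\label{thm:graphs}
For every monadically stable class $\CC$ of graphs there are symmetric formulas $\eta_1,\dots,\eta_k$, in the signature of graphs, such that:
\begin{itemize}
\item each class $\{\eta_i(G): G\in\CC\}$ is monadically stable and semi-ladder-free; and
\item for every $G\in\CC$, the edge sets of $\eta_1(G),\dots,\eta_k(G)$ form a decreasing chain whose symmetric difference is $E(G)$.
\end{itemize}
\end{theorem}

Our method also restricts the geometry of forking. The notion of CM-triviality is due to Hrushovski~\cite{Hru93}, and we recall it in Section~\ref{sec:final}.

\begin{theorem}\label{thm:cm}
Every complete monadically stable theory is CM-trivial.
\end{theorem}

\paragraph{Overview of the proof.}
Baldwin and Shelah~\cite{BS85} showed that in a monadically stable theory, forking over any set is an equivalence relation on single elements. We single out a family of imaginaries, called \emph{points}, that behave like single elements in this respect. Two points are joined by an edge if they fork over every set over which neither is algebraic. This defines a graph $\Gamma$, which turns out to be chordal. We prove that two points are independent over an algebraically closed set exactly when that set separates them in $\Gamma$.

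Descriptions of independence by connectivity have been given before. Ivanov~\cite{Iva93} gave one for nowhere dense graphs. Gajarsk\'y et al.~\cite{GMM23} used definability of types to separate a new element from a model by flips, and Przybyszewski and Toru\'nczyk~\cite{PT25} characterized forking over models in this way. We also use definitions of types to pass from independence to separation. The difference is that they become vertices of a single graph, which does not depend on the base set.

Our equations are the positive primitive formulas whose atoms define sets of cliques of $\Gamma$. They are equations because the components of $\Gamma$ over a set can be moved independently of each other. The main work is to show that they determine all types, much as in the Baur--Monk theorem for modules. If two tuples satisfy the same positive primitive formulas, there are homomorphisms sending each to the other. Using chordality, we show that the periodic points of their compositions form algebraically closed sets. The homomorphisms restrict to bijections between these sets, and we prove that such bijections are elementary.

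\paragraph{Organization.}
Part~\ref{part:prelude} collects the tools from stability theory and on chordal graphs. In Part~\ref{part:graph} we construct $\Gamma$ and prove that forking is connectivity. In Part~\ref{part:elim} we prove the elimination theorem and derive the four results above.

\part{Tools}\label{part:prelude}

In this part we fix the setting, derive the only consequence of monadic stability that we need, and prove two lemmas on chordal graphs.

\section{Preliminaries}

By Ramsey's theorem, conjunctions and disjunctions of equations are equations, and Boolean combinations of stable formulas are stable. Sentences are equations. Exchanging the two sides of an equation gives an equation, and equations are stable.

From now on, until Section~\ref{sec:final}, we fix a monadically stable class $\CC$ and a completion $T$ of $\Th(\CC)$ with infinite models. The existence of a ladder of a given order is a first-order sentence, so $T$ is stable.

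\subsection{Model theory}

We work in $\MM^{\mathrm{eq}}$, where $\MM$ is a monster model of $T$. Elements of $\MM$ are called \emph{real}. Finite tuples are identified with imaginaries, and $\acl$ and $\dcl$ are taken in $\MM^{\mathrm{eq}}$. Sets of parameters are small. We write $X\ind_K Y$ for forking independence and $\equiv$ for equality of types.

We freely use the forking calculus, including stationarity of types over algebraically closed sets. We also use the following standard facts; see~\cite[Chapter~1]{Pil96} and~\cite[Chapter~II]{She90}.

\begin{enumerate}[(S1)]
\item The canonical base $\Cb(a/X)\subseteq\acl(X)$ is the definable closure of the codes of the $\phi$-definitions of $\stp(a/X)$, over all formulas $\phi$. For $K\subseteq\acl(X)$ we have $a\ind_K X$ if and only if $\Cb(a/X)\subseteq\acl(K)$. The canonical base lies in the definable closure of any infinite Morley sequence of $\stp(a/X)$.
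\item If $(d_i)_{i<\omega+\omega}$ is indiscernible and $K=\acl(d_i:i<\omega)$, then the $d_i$ with $i\ge\omega$ are independent over $K$ and have the same type over $K$.
\item For every formula $\phi(x;y)$, the complete $\phi$-types over $\MM^{\mathrm{eq}}$ are uniformly definable, and they form a space of finite Cantor--Bendixson rank.
\end{enumerate}

\subsection{Indivisible elements}

\begin{definition}
An imaginary $e$ is \emph{indivisible} if for all sets $K,B,C$,
\[
B\ind_K C\quad\Longrightarrow\quad eB\ind_K C\ \text{ or }\ B\ind_K eC.
\]
\end{definition}

The next two lemmas are essentially known~\cite{BS85}. The first is the stable case of Shelah's f.s.\ dichotomy; see~\cite{BL21}. We include proofs because we need imaginary parameters, and because our hypothesis concerns $\CC$ rather than $T$.

\begin{lemma}\label{lem:real}
Every real element is indivisible.
\end{lemma}
\begin{proof}
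Suppose a real element $e$ is not indivisible. By finite character there are $K=\acl(K)$ and imaginaries $b,c$ with
\[
b\ind_K c,\qquad eb\nind_K c,\qquad b\nind_K ec.
\]
Choose realizations $b_i$ of $\tp(b/K)$ and $c_j$ of $\tp(c/K)$, for $i,j<\omega$, all independent over $K$. Choose $e_{ij}$ such that $b_ic_je_{ij}\equiv_K bce$ and $e_{ij}$ is independent from all the $b_k$ and $c_l$ over $Kb_ic_j$.

If $k\ne i$, then $b_k\ind_K c_le_{ij}$. If $l\neq j$, then $c_l\ind_K b_ke_{ij}$. So for $(k,l)\ne(i,j)$, the type of $b_kc_le_{ij}$ over $K$ differs from that of $bce$. By stationarity, this type depends only on which of the equalities $k=i$ and $l=j$ hold. Hence a single formula $\alpha$ over $K$ satisfies
\[
\models\alpha(b_k,c_l,e_{ij})\iff (k,l)=(i,j).
\]
Replace the imaginaries by real representatives, and absorb the parameters into the first argument. We obtain a formula $\alpha(\bar x,\bar y,z)$, in the signature of $\CC$, with the same property.

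For each $n$, the existence of such an $n\times n$ array is a sentence of $T$, so it holds in some member of $\CC$. In that member, let a new predicate $U$ mark the elements $e_{ij}$ with $i<j$. Then $\exists z\,(U(z)\wedge\alpha(\bar x,\bar y,z))$ has a ladder of order $n$. This contradicts the monadic stability of $\CC$.
\end{proof}

\begin{lemma}\label{lem:trivial}
Let $K,X,Y$ be sets, and let $C$ be a set of indivisible elements.
\begin{enumerate}[(i)]
\item $X\ind_K C$ if and only if $X\ind_K c$ for every $c\in C$.
\item If $X\ind_K Y$, then $X\ind_{KC}Y$.
\item The relation $a\nind_K b$ is an equivalence relation on the indivisible elements outside $\acl(K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) and (ii) we may assume that $C$ is finite, since forking is witnessed by a formula.

For (i), we use induction on $|C|$. Suppose $X\ind_K C_0$ and $X\ind_K c$. By indivisibility, either $X\ind_K cC_0$ or $cX\ind_K C_0$. In the second case $X\ind_{Kc}C_0$, and transitivity again gives $X\ind_K cC_0$.

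For (ii), add the elements of $C$ one by one to the two sides. This yields a partition $C=C_1\cup C_2$ with $XC_1\ind_K YC_2$, which implies $X\ind_{KC}Y$.

For (iii), only transitivity needs proof. If $a\ind_K c$ and $b$ is indivisible, then $ba\ind_K c$ or $a\ind_K bc$. So $b\ind_K c$ or $a\ind_K b$.
\end{proof}

\subsection{Chordal graphs}

Graphs are simple and may be infinite; adjacent vertices are always distinct. We write $N[v]$ for the closed neighborhood of $v$. A graph is \emph{chordal} if it has no induced cycle of length at least $4$. As in~\cite{FJ86}, a set of vertices is \emph{convex} if it contains every induced path whose two ends it contains.

The first lemma is well known for finite graphs.

\begin{lemma}\label{lem:centroid}
Let $H$ be a chordal graph and $B$ a finite set of vertices. There is a clique $S$ such that every component of $H-S$ contains at most $|B|/2$ vertices of $B$.
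\end{lemma}
\begin{proof}
Let $\mathcal D$ be the family of finite connected vertex sets that contain more than half of $B$. Any two of them intersect. It suffices to find a clique that meets every member of $\mathcal D$. By compactness of $2^{V(H)}$, it is enough to do so for finitely many members $D_1,\dots,D_m$.

The finite chordal graph induced by their union is the intersection graph of subtrees $T_v$ of a tree~\cite{Gav74}. The sets $\bigcup_{v\in D_i}T_v$ are pairwise intersecting subtrees, so they have a common node $t$. Then $\{v: t\in T_v\}$ is a clique meeting every $D_i$.
\end{proof}

The second lemma will show that an induced path cannot be folded onto another one with the same ends.

\begin{lemma}\label{lem:paths}
Let $v_0\dots v_k$ and $w_0\dots w_l$ be induced paths in a chordal graph, with $v_0=w_0$ and $v_k=w_l$. Suppose there are indices $0=i_0<i_1<\dots<i_l=k$ such that, for every $j$, the vertices $v_{i_j}$ and $w_j$ are equal or non-adjacent. Then the two paths coincide.
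\end{lemma}
\begin{proof}
We use the following observation.
\begin{quote}
$(\ast)$ If $D$ is connected and disjoint from $N[v]$, then any two distinct neighbors of $v$ that have neighbors in $D$ are adjacent.
\end{quote}
Indeed, otherwise a shortest path between them with interior in $D$ forms, together with $v$, an induced cycle of length at least $4$.

We proceed by induction on $l$, the case $l=0$ being trivial. If $v_{i_1}=w_1$, then $i_1=1$ because the first path is induced. In this case we delete $v_0$ and apply the induction hypothesis.

So suppose that $v_{i_1}\ne w_1$; we derive a contradiction. Note that $k\ge l\ge2$. If $i_1=1$, then $(\ast)$, applied to $v_0$ and $D=\{v_2,\dots,v_k,w_2,\dots,w_l\}$, shows that $v_1$ and $w_1$ are adjacent. This is excluded, so $i_1\ge2$.

We show by induction on $j\ge1$ that $W_j=\{w_0,\dots,w_j\}$ is disjoint from $N[v_{i_j}]$. For $j=l$ this contradicts $w_l=v_k$. The case $j=1$ follows from the previous paragraph. Assume the statement for some $j<l$, and put $i=i_j$ and $t=i_{j+1}$. Suppose that $W_j$ meets $N[v_t]$. Then the set
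\[
D=W_j\cup\{v_0,\dots,v_{i-2}\}\cup\{v_s: i+2\le s\le t\}
\]
is connected and disjoint from $N[v_i]$, and both $v_{i-1}$ and $v_{i+1}$ have neighbors in it. By $(\ast)$ these two vertices are adjacent, which is impossible. So $W_j$ is disjoint from $N[v_t]$. In particular $v_t\neq w_{j+1}$, as $w_{j+1}$ is adjacent to $w_j$. By assumption, $v_t$ is then not adjacent to $w_{j+1}$ either. Hence $W_{j+1}$ is disjoint from $N[v_t]$.
\end{proof}

\part{The graph of points}\label{part:graph}

In Section~\ref{sec:points} we define the graph $\Gamma$ and show that it is chordal. In Section~\ref{sec:connectivity} we show that it describes both forking and algebraic closure.

\section{Points and petals}\label{sec:points}

\begin{definition}
A \emph{point} is an imaginary that lies in a $\emptyset$-definable set consisting of indivisible elements. A set $K$ \emph{splits} two points $a,b$ if $a\ind_K b$ and $a,b\notin\acl(K)$. The graph $\Gamma$ has the points as vertices, and two distinct points are adjacent if no set splits them.
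\end{definition}

By Lemma~\ref{lem:real}, real elements are points. The graph $\Gamma$ is invariant under automorphisms. For example, let $T$ be the theory of an equivalence relation with infinitely many infinite classes. Then the classes are points too, and the elements and classes together induce a star forest in $\Gamma$.

A \emph{clique} is a set or tuple of points that are pairwise equal or adjacent. A \emph{clique formula} is a parameter-free formula of $T^{\mathrm{eq}}$ all of whose solutions are cliques.

\begin{lemma}\label{lem:points}
\begin{enumerate}[(i)]
\item If $a$ is a point, then $\acl(a)$ consists of points and is a clique.
\item Every finite clique $(a_1,\dots,a_n)$, $n\ge1$, satisfies a clique formula. Viewed as a single imaginary, it is a point.
\item If $a$ is a point and $X$ is any set, then every element of $\Cb(a/X)$ is a point.
\end{enumerate}
\end{lemma}
\begin{proof}
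In (i) and (iii), let $\theta(x)$ be a parameter-free formula that is true of $a$ and has only indivisible solutions.

(i) Anything algebraic over an indivisible element is indivisible. Let $c$ satisfy a formula $\chi(z,a)$ with $m$ solutions. Then $c$ satisfies
\[
\exists x\,\bigl(\theta(x)\wedge\chi(z,x)\wedge\exists^{\le m}z'\,\chi(z',x)\bigr),
\]
and this formula has only indivisible solutions. So $c$ is a point. Now let $c,d\in\acl(a)$ and $c\ind_K d$. Then $ac\ind_K d$ or $c\ind_K ad$, so $d$ or $c$ lies in $\acl(K)$. Thus no set splits $c$ and $d$.

(ii) Let $a,b$ be points that no set splits. We claim that some formula $\beta(x,y)\in\tp(a,b)$ holds on no product of two infinite sets. Otherwise, by compactness and Ramsey's theorem, there is an indiscernible sequence $(a'_ib'_i)_{i<\omega+\omega}$ in which the $a'_i$ are distinct, the $b'_i$ are distinct, and $a'_ib'_j\equiv ab$ for all $i,j$. The set $K$ from (S2) splits $a'_\omega$ and $b'_{\omega+1}$, a contradiction.

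On the other hand, suppose a set $K$ splits $a'$ and $b'$. Take Morley sequences of $\stp(a'/K)$ and $\stp(b'/K)$ that are independent from each other over $K$. They are infinite sets whose product consists of realizations of $\tp(a',b')$. Hence no set splits a solution of $\beta$.

Now take the conjunction of such formulas $\beta$ for all pairs $(a_i,a_j)$, together with formulas witnessing that each $a_i$ is a point. This is a clique formula satisfied by $(a_1,\dots,a_n)$.

It remains to see that every finite clique is indivisible as a tuple. Let $B\ind_K C$. Coordinates in $\acl(K)$ can be added to either side. Add the other coordinates one by one. They pairwise fork over $K$, so they all go to the same side.

(iii) Let $c\in\Cb(a/X)$, and let $(a_i)_{i\ge1}$ be a Morley sequence of $\stp(a/X)$. By (S1) and indiscernibility over $\acl(X)$, there are $m\ge1$ and a $\emptyset$-definable function $F$ with $c=F(a_{i_1},\dots,a_{i_m})$ whenever $i_1<\dots<i_m$. So $c$ satisfies the formula
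\[
\exists x_1\dots x_{2m-1}\Bigl(\bigwedge_i\theta(x_i)\ \wedge\bigwedge_{i_1<\dots<i_m}z=F(x_{i_1},\dots,x_{i_m})\Bigr).
\]
Let $c'$ be any solution, and let $B\ind_K C$. Add the $2m-1$ witnesses for $c'$ one by one to the two sides. One side receives at least $m$ of them, and $c'$ is definable over that side. So $c'$ is indivisible.
\end{proof}

By (i) and (ii), the algebraic closure of a clique is a clique; this includes the empty clique. By (i) and (iii), for every point $a$ and every set $X$, the set
\[
\partial(a/X):=\acl(\Cb(a/X))
\]
is a clique. Indeed, any two of its elements are algebraic over a single element of $\Cb(a/X)$.

\paragraph{Closed sets.}
Let $\cl(X)$ be the set of points in $\acl(X)$. A small set $K$ is \emph{closed} if $K=\cl(K)$. Intersections of closed sets are closed. A closed clique is algebraically closed in $\MM^{\mathrm{eq}}$. For every point $a$ we have $\partial(a/X)\subseteq\cl(X)$. By (S1) and Lemma~\ref{lem:trivial}(i), it follows that
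\begin{equation}\label{eq:base}
A\ind_{\cl(X)}X\qquad\text{for every set $A$ of points and every set $X$.}
\end{equation}
Consequently, if $X$ splits two points, then so does $\cl(X)$. Thus any two distinct non-adjacent points are split by a closed set.

\paragraph{Petals.}
A \emph{$K$-petal} is a class of the equivalence relation $a\nind_K b$ on the points outside $\acl(K)$. By the definition of $\Gamma$, a clique meets at most one $K$-petal.

\begin{lemma}\label{lem:boundary}
Let $K$ be closed, let $a$ lie in a $K$-petal $P$, and let $\partial=\partial(a/K)$.
\begin{enumerate}[(i)]
\item $\partial(b/K)=\partial$ for every $b\in P$.
\item Every vertex outside $P$ with a neighbor in $P$ belongs to $\partial$.
\item If $S$ is closed and $a\ind_S\partial$, then $a\ind_S K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Recall that $\partial\subseteq K$ and $a\ind_\partial K$.

(i) As $a\nind_K b$, Lemma~\ref{lem:trivial}(ii) gives $a\nind_\partial b$. Every $c\in K$ is independent from $a$ over $\partial$, hence also from $b$, by Lemma~\ref{lem:trivial}(iii). So $b\ind_\partial K$, and $\partial(b/K)\subseteq\partial$. The reverse inclusion is symmetric.

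(ii) Let $u\notin P$ be adjacent to $b\in P$. Since $K$ does not split $b$ and $u$, we have $u\in K$. So $b\ind_\partial u$ by (i). Since $\partial$ does not split $b$ and $u$ either, we have $u\in\partial$.

(iii) By Lemma~\ref{lem:trivial}(ii) we have $a\ind_{\partial S}K$. Now apply transitivity.
\end{proof}

\begin{corollary}\label{cor:chordal}
The graph $\Gamma$ is chordal, and closed sets are convex.
\end{corollary}
\begin{proof}
Suppose an induced cycle contains distinct non-adjacent vertices $a,b$. Let $K$ be a closed set splitting them, and let $P$ be the $K$-petal of $a$. On each of the two arcs from $a$ to $b$, take the first vertex outside $P$. Both vertices lie in the clique $\partial(a/K)\subseteq K$. In particular they are interior vertices of their arcs, so they span a chord, a contradiction.

Suppose an induced path has both ends in a closed set $K$, but leaves $K$. A maximal subpath outside $K$ lies in one petal. By Lemma~\ref{lem:boundary}(ii), the vertices just before and just after this subpath are adjacent, a contradiction.
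\end{proof}

\section{From forking to connectivity}\label{sec:connectivity}

This section is devoted to the following theorem.

\begin{theorem}\label{thm:components}
For every closed set $K$, the $K$-petals are exactly the connected components of $\Gamma-K$.
\end{theorem}

There are no edges between distinct petals, so we only need to find paths inside a petal. Their vertices will be definitions of types.

\subsection{Projections}

Fix a formula $\phi(x;y)$ of $T^{\mathrm{eq}}$. Let $\FF_\phi$ be the closure, in the product topology, of the family of sets $\{b:{}\models\phi(a;b)\}$, where $a$ ranges over the sort of $x$. This is the space of global $\phi$-types. By (S3), its members are uniformly definable, and we identify them with their codes in a fixed imaginary sort. The relation $b\in e$ is then $\emptyset$-definable.

Let $\rho(e)$ be the Cantor--Bendixson rank of $e$ in $\FF_\phi$. It is invariant under automorphisms, and bounded by an integer depending only on $\phi$. A \emph{$\phi$-node} is a member of $\FF_\phi$ that is a point.

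For a $\phi$-node $e$ and a closed set $K$, the \emph{projection} of $e$ to $K$ is
\[
e_K:=\{b:\ b\in e'\text{ for some }e'\models\stp(e/K)\text{ with }e'\ind_K b\}.
\]
By stationarity, ``some'' may be replaced by ``every''.

\begin{lemma}\label{lem:proj}
Let $e$ be a $\phi$-node, and let $K\subseteq L$ be closed.
\begin{enumerate}[(i)]
\item $e_K$ is a $\phi$-node and lies in $\partial(e/K)\subseteq K$. If $e\ind_K b$, then $b\in e\iff b\in e_K$.
\item If $e\in K$, then $e_K=e$. Otherwise $\rho(e_K)>\rho(e)$.
\item $(e_L)_K=e_K$. If $e\ind_K L$, then $e_L=e_K$.
\end{enumerate}
\end{lemma}
\begin{proof}
Given finitely many elements $b$, any realization of $\stp(e/K)$ that is independent from them over $K$ agrees with $e_K$ on them. So $e_K\in\FF_\phi$. It is the code of a definition of $\stp(e/K)$, so it lies in $\Cb(e/K)$. This proves (i).

The first part of (ii) is clear. If $e\notin K$, there are infinitely many realizations as above. Hence $e_K$ is an accumulation point of elements of rank $\rho(e)$, which proves the second part.

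For (iii), both $(e_L)_K$ and $e_K$ are invariant over $\acl(K)$. So it suffices to compare them on elements $b$ with $b\ind_K eL$. For such $b$, three applications of (i) give
\[
b\in e_K\iff b\in e\iff b\in e_L\iff b\in(e_L)_K.
\]
Finally, if $e\ind_K L$, then $e_L\in\partial(e/L)\subseteq K$, so $e_L=(e_L)_K=e_K$.
\end{proof}

For a point $a$, let $[a]_\phi$ be the code of $\{b:{}\models\phi(a;b)\}$. It lies in $\dcl(a)$, so it is a $\phi$-node equal or adjacent to $a$. Its projection to $K$ is the $\phi$-definition of $\stp(a/K)$.

The next lemma says that a projection that is not adjacent to $e$ can be replaced by one of smaller rank.

\begin{lemma}\label{lem:improve}
Let $e$ be a $\phi$-node, and let $L$ and $S$ be closed sets such that $e\notin L$ and $S$ splits $e$ and $e_L$. Then $L^*=\cl(L\cup S)$ satisfies $e\notin L^*$ and $\rho(e_{L^*})<\rho(e_L)$.
\end{lemma}
\begin{proof}
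The clique $\partial(e/L)$ contains $e_L$, so it avoids the $S$-petal of $e$. Hence $e\ind_S\partial(e/L)$. By Lemma~\ref{lem:boundary}(iii) we get $e\ind_S L$, and so $e\ind_S L^*$. Therefore $e\notin L^*$, and $e_{L^*}=e_S\in S$. Since $e_L\notin S$, we have $e_{L^*}\ne e_L=(e_{L^*})_L$. Now apply Lemma~\ref{lem:proj}(ii).
\end{proof}

\begin{lemma}\label{lem:chain}
Let $e$ be a $\phi$-node and $K$ a closed set. There is a path in $\Gamma$ from $e$ to $e_K$ whose only vertex in $K$ is $e_K$.
\end{lemma}
\begin{proof}
We use downward induction on $\rho(e)$. If $e\in K$, take the path of length $0$. Otherwise, among the closed sets $L\supseteq K$ with $e\notin L$, choose one minimizing $\rho(e_L)$. By Lemma~\ref{lem:improve}, no closed set splits $e$ and $e_L$, so they are adjacent. Since $\rho(e_L)>\rho(e)$ and $(e_L)_K=e_K$, the induction hypothesis provides the rest of the path.
\end{proof}

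\subsection{Petals are connected}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
Call two points \emph{linked} if they lie in the same component of $\Gamma-K$. Lemma~\ref{lem:chain} has the following consequence.
\begin{quote}
$(\dagger)$ Let $u\notin K$ be a point, let $L\supseteq K$ be closed, and let $\phi$ be a formula. If $([u]_\phi)_L\notin K$, then $([u]_\phi)_L$ is linked to $u$.
\end{quote}
Let $a,b$ lie in the same $K$-petal. We show that they are linked, in three steps.

First, let $L=\cl(Kb)$. As $a\nind_K L$, by (S1) there is a formula $\phi$ such that $c:=([a]_\phi)_L$ is not in $K$. Then $c\in\acl(Kb)$, and $c$ is linked to $a$ by $(\dagger)$.

Second, choose a formula $\psi(x;y,z)$, a tuple $k$ from $K$, and an integer $m$ such that $\psi(b;c,k)$ holds and $\psi(b';y,k')$ has at most $m$ solutions for all $b',k'$. Let $L'=\cl(Kc)$ and $d=([b]_\psi)_{L'}$. Since $c$ and $k$ lie in $L'$, Lemma~\ref{lem:proj}(i) gives $(c,k)\in d$. Every member of $\FF_\psi$ contains at most $m$ pairs with second coordinate $k$, because this is a closed condition. So $c\in\acl(Kd)$. In particular $d\notin K$, and $d$ is linked to $b$ by $(\dagger)$. Moreover, $d\in L'\subseteq\acl(Kc)$.

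Third, $c$ and $d$ are interalgebraic over $K$ and lie outside $K$. So they are in the same $K$-petal, and $\partial:=\partial(c/K)=\partial(d/K)$. Suppose that a closed set $S$ splits $c$ and $d$. The clique $\partial$ avoids the $S$-petal of one of them, say that of $c$. By Lemma~\ref{lem:boundary}(iii) we have $c\ind_S K$. Together with $c\ind_S d$ and Lemma~\ref{lem:trivial}(i), this gives $c\ind_S Kd$. As $c\in\acl(Kd)$, we get $c\in S$, a contradiction. So $c$ and $d$ are equal or adjacent, and $a$ is linked to $b$.
\end{proof}

We will use Theorem~\ref{thm:components} through the following two corollaries.

\begin{corollary}\label{cor:hull}
A small set $A$ of points is closed if and only if it is convex and contains $\acl(Q)$ for every finite, possibly empty, clique $Q\subseteq A$.
\end{corollary}
\begin{proof}
Closed sets have both properties. Conversely, assume both properties, and let $c\notin A$ be a point. Let $D$ be the component of $c$ in $\Gamma-A$. By convexity, the vertices of $A$ with a neighbor in $D$ form a clique. Its algebraic closure $K$ is a closed subset of $A$.

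Now $D$ is a component of $\Gamma-K$, hence a $K$-petal, and it avoids $A$. So $c\ind_K A$. Since $c\notin\acl(K)$, we conclude that $c\notin\acl(A)$.
\end{proof}

\begin{corollary}\label{cor:inside}
Let $A$ be closed.
\begin{enumerate}[(i)]
\item If $K\subseteq A$ is closed, then two points of $A\setminus K$ lie in the same $K$-petal if and only if they are connected in $\Gamma[A]-K$.
\item Any two distinct non-adjacent points of $A$ are split by a closed subset of $A$.
\end{enumerate}
\end{corollary}
\begin{proof}
A shortest path in $\Gamma-K$ is an induced path of $\Gamma$. If its ends are in $A$, it lies in $A$ by convexity. This proves (i).

For (ii), let a closed set $S$ split $a,b\in A$. Every path from $a$ to $b$ in $\Gamma[A]$ meets $S\cap A$. So $S\cap A$ splits $a$ and $b$, by (i).
\end{proof}

\part{Elimination of quantifiers}\label{part:elim}

A map $h$ from a set of points to the points is a \emph{homomorphism} if it is elementary on every clique in its domain. Homomorphisms send adjacent points to adjacent points, and they compose. In Section~\ref{sec:iso} we show that invertible homomorphisms between closed sets are elementary. In Section~\ref{sec:pp} we introduce our equations and show that they give rise to such maps. Section~\ref{sec:final} contains the proofs of the results stated in the introduction.

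\section{From homomorphisms to elementary maps}\label{sec:iso}

\begin{theorem}\label{thm:iso}
Let $f\colon A\to A'$ be a bijection between closed sets. If $f$ and $f^{-1}$ are homomorphisms, then $f$ is elementary.
\end{theorem}
\begin{proof}
The map $f$ is an isomorphism from $\Gamma[A]$ to $\Gamma[A']$. For every clique $Q\subseteq A$, it is elementary on the clique $\acl(Q)$, so it maps $\acl(Q)$ onto $\acl(fQ)$. By Corollary~\ref{cor:hull} and the convexity of $A$ and $A'$, a set $K\subseteq A$ is closed if and only if $fK$ is. By Corollary~\ref{cor:inside}(i), two points of $A$ then share a $K$-petal if and only if their images share an $fK$-petal. Also, $f$ preserves the type of every point, so it maps $\phi$-nodes to $\phi$-nodes of the same rank.

\begin{claim}\label{cl:commute}
For every $\phi$-node $e\in A$ and every closed $K\subseteq A$, we have $f(e_K)=(fe)_{fK}$.
\end{claim}
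\begin{claimproof}
We prove this for $f$ and $f^{-1}$ simultaneously, by downward induction on $\rho(e)$. The case $e\in K$ is trivial, so assume $e\notin K$. Among the closed sets $L$ with $K\subseteq L\subseteq A$ and $e\notin L$, choose one minimizing
\[
\min\bigl\{\rho(e_L),\ \rho((fe)_{fL})\bigr\}.
\]
The statement for $(f,e,K)$ is equivalent to the statement for $(f^{-1},fe,fK)$. So we may assume that the minimum equals $\rho(e_L)$. Put $d=e_L$ and $d'=(fe)_{fL}$.

The points $e$ and $d$ are adjacent. Otherwise, Corollary~\ref{cor:inside}(ii) gives a closed set $S\subseteq A$ splitting them. By Lemma~\ref{lem:improve}, the set $\cl(L\cup S)\subseteq A$ then contradicts the choice of $L$.

Hence $(e,d)\equiv(fe,fd)$. By Lemma~\ref{lem:proj} we have $e_{\acl(d)}=d_{\acl(d)}=d$, and therefore $(fe)_{\acl(fd)}=fd$. As $\acl(fd)\subseteq fL$, this gives $d'_{\acl(fd)}=fd$. If $d'\neq fd$, then Lemma~\ref{lem:proj}(ii) yields $\rho(d')<\rho(fd)=\rho(d)$, contrary to minimality. So $d'=fd$.

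Finally, $\rho(d)>\rho(e)$, so the induction hypothesis applies to $d$. We obtain
\[
f(e_K)=f(d_K)=(fd)_{fK}=d'_{fK}=(fe)_{fK}.\qedhere
\]
\end{claimproof}

We now show, by induction on $n$, that $f$ preserves the type of any $n$ distinct points of $A$. The case $n=1$ is clear.

\paragraph{Case $n=2$.}
Let $a,b\in A$, and let $\phi(x;y)$ be a formula. Put $e=[a]_\phi$ and $K=\acl(b)$. As $(a,e)$ is a clique, we have $fe=[fa]_\phi$. The pair $(b,e_K)$ is a clique too, since it lies in $K$. By Lemma~\ref{lem:proj}(i) and Claim~\ref{cl:commute},
\[
\models\phi(a;b)\iff b\in e_K\iff fb\in f(e_K)\iff fb\in(fe)_{fK}\iff{}\models\phi(fa;fb).
\]

\paragraph{Case $n\ge3$.}
Let $B\subseteq A$ have $n$ elements. Apply Lemma~\ref{lem:centroid} to $\Gamma[A]$ and $B$, and let $S\subseteq A$ be the algebraic closure of the resulting clique. Partition $B\setminus S$ into sets $B_1,\dots,B_r$ according to $S$-petals. By Corollary~\ref{cor:inside}(i), we have $|B_j|\le\lfloor n/2\rfloor\le n-2$ for every $j$.

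The map $f$ is elementary on the clique $S$. Every finite tuple from $S$ is a single point $s\in S$, and $fs$ is the tuple of the images of its coordinates. The set $B_j\cup\{s\}$ has at most $n-1$ elements. So, by the induction hypothesis, $f$ is elementary on $B_j\cup S$.

By Lemma~\ref{lem:trivial}(i), the sets $B_1,\dots,B_r$ are independent over $S$. Likewise, their images are independent over $fS$. Both $S$ and $fS$ are algebraically closed in $\MM^{\mathrm{eq}}$. By stationarity, $f$ is elementary on $S\cup B_1\cup\dots\cup B_r$, which contains $B$.
\end{proof}

\section{Positive primitive formulas}\label{sec:pp}

\begin{definition}
A \emph{pp-formula} is a formula of $T^{\mathrm{eq}}$ built from clique formulas by conjunction and existential quantification.
\end{definition}

Write a pp-formula as $\exists\bar z\,(\theta_1\wedge\dots\wedge\theta_m)$, with clique formulas $\theta_i$ and no unused quantified variables. Its witnesses are then points. Hence a homomorphism defined on all points preserves pp-formulas. A pp-formula whose free variables are real is equivalent to a formula in the signature of $T$, and we identify the two.

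\subsection{Positive primitive formulas are equations}

We verify a known criterion for being an equation in a stable theory; see~\cite[Section~3]{MPZ21}.

\begin{lemma}\label{lem:equation}
Every pp-formula $\gamma(\bar x;\bar y)$ with real free variables is an equation in $T$.
\end{lemma}
\begin{proof}
Suppose not. By compactness and Ramsey's theorem, $\gamma$ has an indiscernible semi-ladder $(\bar a_i\bar b_i)_{i<\omega+\omega}$. Let $K$ be as in (S2), and put $\bar a=\bar a_\omega$, $\bar a'=\bar a_{\omega+1}$ and $\bar b=\bar b_{\omega+1}$. Then
\[
\bar a\ind_K\bar b,\qquad\bar a\equiv_K\bar a',\qquad\models\gamma(\bar a;\bar b),\qquad\not\models\gamma(\bar a';\bar b).
\]
Let $\sigma$ be an automorphism that fixes $K$ pointwise and sends $\bar a$ to $\bar a'$. Let $U$ be the union of the $K$-petals that contain a coordinate of $\bar a$. Define a map $\tau$ on all points by letting it agree with $\sigma$ on $U$ and with the identity elsewhere.

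Every clique lies in the union of $K$ and one $K$-petal. On such a union, $\tau$ agrees either with $\sigma$ or with the identity. So $\tau$ is a homomorphism. It sends $\bar a$ to $\bar a'$. It fixes $\bar b$, because $\bar b$ avoids $U$. Hence $\gamma(\bar a';\bar b)$ holds, a contradiction.
\end{proof}

\subsection{Periodic points}

For a map $g\colon\Omega\to\Omega$, let $\Per(g)$ be the set of elements fixed by $g^m$ for some $m\ge1$.

\begin{lemma}\label{lem:periodic}
If $\Omega$ is closed and $g\colon\Omega\to\Omega$ is a homomorphism, then $\Per(g)$ is closed.
\end{lemma}
\begin{proof}
We check the two conditions of Corollary~\ref{cor:hull}. Replacing $g$ by a positive power does not change $\Per(g)$.

Let $Q\subseteq\Per(g)$ be a finite clique. We may assume that $g$ fixes $Q$ pointwise. Since $g$ is elementary on the clique $\acl(Q)$, it permutes the finitely many conjugates over $Q$ of each element of $\acl(Q)$. So $\acl(Q)\subseteq\Per(g)$.

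For convexity, let $\pi=v_0\dots v_k$ be an induced path between distinct points $a,b\in\Per(g)$. It lies in $\Omega$. We may assume that $g$ fixes $a$ and $b$. The \emph{shape} of a path $w_0\dots w_l$ is the sequence of types $\tp(w_i,w_{i+1})$.

\begin{claim}\label{cl:finite}
There are only finitely many induced paths from $a$ to $b$ of any given shape.
\end{claim}
\begin{claimproof}
By Lemma~\ref{lem:points}(ii), two points are distinct and non-adjacent if and only if they satisfy no clique formula. So the paths in question form a type-definable set over $ab$. By Corollary~\ref{cor:chordal}, they all lie in $\acl(ab)$. By compactness, this set is finite.
\end{claimproof}

Each $g^m(\pi)$ is a walk from $a$ to $b$, and every such walk contains an induced path from $a$ to $b$ as a subsequence. Among all $m\ge0$ and all induced paths from $a$ to $b$ that are subsequences of $g^m(\pi)$, choose $m$ and a path $\pi'$ of minimum length.

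For every $j$, the walk $g^j(\pi')$ is a subsequence of $g^{m+j}(\pi)$. By minimality, it is an induced path. It has the same shape as $\pi'$. So, by Claim~\ref{cl:finite}, we have $g^j(\pi')=g^{j+p}(\pi')$ for some $j\ge0$ and $p\ge1$.

Let $N\ge m+j$ be a positive multiple of $p$, and write $g^{N-m}(\pi')=w_0\dots w_l$. This induced path is fixed pointwise by $g^N$, and it is a subsequence of $g^N(\pi)$. Thus there are indices $i_0<\dots<i_l$ with
\[
g^N(v_{i_s})=w_s=g^N(w_s)\qquad\text{for all }s.
\]
As $g$ fixes $a$ and $b$, we may take $i_0=0$ and $i_l=k$. Adjacent points have distinct images under $g^N$, so $v_{i_s}$ is not adjacent to $w_s$. By Lemma~\ref{lem:paths}, we have $\pi=w_0\dots w_l$. Hence $\pi$ lies in $\Per(g)$.
\end{proof}

\subsection{Positive primitive formulas determine types}

\begin{theorem}\label{thm:pp}
Every formula $\phi(\bar x)$ in the signature of $T$ is equivalent modulo $T$ to a Boolean combination of pp-formulas $\gamma(\bar x)$.
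\end{theorem}
\begin{proof}
By compactness, it suffices to show that real tuples $\bar a$ and $\bar a'$ satisfying the same pp-formulas have the same type. Equality of real variables is a clique formula. So $\bar a\mapsto\bar a'$ and $\bar a'\mapsto\bar a$ are well-defined maps, and they preserve pp-formulas.

Let $h$ be any map between small sets of points that preserves pp-formulas. By Lemma~\ref{lem:points}(ii), the type of a clique is determined by the clique formulas it satisfies, so $h$ is a homomorphism. Moreover, $h$ extends to any further point $c$. Indeed, consider the formulas $\gamma(z,h\bar d)$, where $\gamma$ is a pp-formula, $\bar d$ is a tuple from the domain of $h$, and $\gamma(c,\bar d)$ holds. They are finitely satisfiable, because pp-formulas are closed under $\wedge$ and $\exists$. Any realization of them is a point, and can serve as the image of $c$.

Start with $\cl(\bar a\bar a')$. Extend both maps to the current closed set, replace this set by the closure of its union with the two images, and repeat $\omega$ times. We obtain a closed set $\Omega$ and homomorphisms $h,h'\colon\Omega\to\Omega$ with $h\bar a=\bar a'$ and $h'\bar a'=\bar a$. By Lemma~\ref{lem:periodic}, the sets
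\[
A=\Per(h'h)\qquad\text{and}\qquad A'=\Per(hh')
\]
are closed. Note that $A$ contains $\bar a$.

The map $h$ sends $A$ into $A'$, and $h'$ sends $A'$ into $A$. The two compositions permute $A$ and $A'$, respectively. So $f=h|_A$ is a bijection onto $A'$. On any finite subset of $A'$, its inverse agrees with the homomorphism $(h'h)^{m-1}h'$, for a suitable $m\ge1$. Hence both $f$ and $f^{-1}$ are homomorphisms. By Theorem~\ref{thm:iso}, $f$ is elementary, so $\bar a\equiv\bar a'$.
\end{proof}

\section{Proofs of the main results}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $T$ be a completion of $\Th(\CC)$. Modulo $T$, the formula $\phi(\bar x)$ is a Boolean combination of formulas that are equations in $T$ for every partition of $\bar x$. If $T$ has infinite models, this follows from Theorem~\ref{thm:pp} and Lemma~\ref{lem:equation}. Otherwise, every formula is an equation in $T$.

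A single sentence $\sigma\in T$ expresses this equivalence, together with a bound on the order of semi-ladders for the finitely many formulas and partitions involved. By compactness, there are finitely many such sentences $\sigma_1,\dots,\sigma_m$ whose disjunction holds in $\CC$. Let $\mathsf B_j(\gamma_{j1},\gamma_{j2},\dots)$ be the Boolean combination associated with $\sigma_j$. In $\CC$, the formula $\phi$ is equivalent to
\[
\bigvee_{j=1}^m\ \sigma_j\wedge\mathsf B_j(\sigma_j\wedge\gamma_{j1},\ \sigma_j\wedge\gamma_{j2},\ \dots).
\]
Each of the formulas $\sigma_j$ and $\sigma_j\wedge\gamma_{ji}$ is an equation in $\CC$ for every partition of $\bar x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equiv}]
A unary expansion of a monadically stable class is monadically stable, so Theorem~\ref{thm:main} gives (1)$\to$(2). Equational classes are stable, which gives (2)$\to$(1) and (3)$\to$(4). The implication (2)$\to$(3) is trivial.

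For (4)$\to$(1), let $\CC$ be a stable hereditary class of relational structures. By~\cite[Theorem~1.1]{BL22}, every completion of $\Th(\CC)$ is monadically stable. Suppose some formula had arbitrarily long ladders in a unary expansion of $\CC$. By compactness, it would have an infinite ladder in a unary expansion of a model of $\Th(\CC)$, a contradiction.
\end{proof}

The next proof is the usual construction of a difference chain.

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
Write the edge relation as a Boolean combination of a finite set $\Delta$ of equations $\gamma(x;y)$. We may assume that $\Delta$ is closed under exchanging $x$ and $y$. The \emph{profile} of a pair of vertices, in a graph from $\CC$, is the set of formulas in $\Delta$ that the pair satisfies. The profile determines whether the pair is an edge.

The \emph{height} of a profile $p$ is the largest $j\ge0$ for which there is a chain of profiles $p_1\subseteq\dots\subseteq p_j\subseteq p$ such that $p_i$ is the profile of an edge exactly when $i$ is odd. Heights are at most $k:=|\Delta|+1$. A profile belongs to an edge if and only if its height is odd; otherwise $p$ itself would extend a longest chain.

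Let $\eta_j(x,y)$ say that the profile of $(x,y)$ has height at least $j$. Height is monotone under inclusion, so $\eta_j$ is a positive Boolean combination of formulas from $\Delta$. Hence it is an equation. Exchanging $x$ and $y$ preserves inclusions of profiles and the edge relation, so $\eta_j$ is symmetric.

The edge sets of the graphs $\eta_j(G)$ decrease with $j$, and $uv\in E(G)$ if and only if $uv$ lies in an odd number of them. Semi-induced half-graphs and co-matchings in $\eta_j(G)$ yield semi-ladders for $\eta_j$, so they have bounded order. Finally, the class of graphs $\eta_j(G)$ is monadically stable, because its edge relation is definable in $\CC$.
\end{proof}

A complete stable theory is \emph{CM-trivial} if for all sets $A\subseteq B$ and tuples $c$ in $\MM^{\mathrm{eq}}$,
\[
\acl(cA)\cap\acl(B)=\acl(A)\quad\Longrightarrow\quad\Cb(c/A)\subseteq\acl(\Cb(c/B));
\]
see~\cite{Hru93,Pil95}.

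\begin{proof}[Proof of Theorem~\ref{thm:cm}]
We may assume that the theory has infinite models, and take $\CC$ to be the class of its models. First note that $\acl(X)=\acl(\cl(X))$ for every set $X$. Indeed, take a set $R$ of real elements with $X\subseteq\dcl(R)$. Then $R\ind_{\cl(X)}X$ by~\eqref{eq:base}, so $X\subseteq\acl(\cl(X))$.

Let $A,B,c$ be as in the definition. Put $D=\cl(\Cb(c/B))$ and $K=D\cap\cl(A)$. Then $D\subseteq\cl(B)$ and $c\ind_D B$. By assumption, $D\cap\cl(cA)=K$.

Suppose that some $u\in\cl(c)$ and $v\in\cl(A)$ lie in the same $K$-petal. By Corollary~\ref{cor:inside}(i), they are joined by a path in $\cl(cA)\setminus K$. This path avoids $D$, so $u\nind_D v$. This contradicts $c\ind_D B$.

By Lemma~\ref{lem:trivial}(i), it follows that $\cl(c)\ind_K\cl(A)$, and hence $c\ind_K A$. Therefore
\[
\Cb(c/A)\subseteq\acl(K)\subseteq\acl(\Cb(c/B)).\qedhere
\]
\end{proof}

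\end{document}
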